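\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Lefschetz deformations of almost complete intersections]{Almost complete intersections of codimension three deform to Weak Lefschetz algebras with the same Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D40, 13D02, 13E10}
\keywords{Almost complete intersections, Weak Lefschetz Property, graded Betti numbers, pfaffians, Hilbert function}

\newcommand{\pp}{\mathbb P}
\newcommand{\zz}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
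\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\begin{abstract}
An Artinian almost complete intersection of codimension $3$ may fail the Weak Lefschetz Property, but Ragusa and Zappal\`a proved that its Hilbert function is always that of some Weak Lefschetz algebra. We prove, over any infinite field, that every such almost complete intersection deforms to one which has the same graded Betti numbers and has the Weak Lefschetz Property. On the deformed algebra the square of a linear form has maximal rank as well. The result is sharp: it is false for every higher power, even if only the Hilbert function of the almost complete intersection is prescribed, and it is false for ideals with five generators.
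\end{abstract}

\maketitle

\section*{Introduction}

An Artinian standard graded algebra has the Weak Lefschetz Property (WLP) if multiplication by some linear form has maximal rank in every degree. It has the Strong Lefschetz Property if the same holds for all the powers of some linear form. In characteristic zero, T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe \cite{HMNW} established the WLP for complete intersections of codimension $3$. They also described the Hilbert functions of the algebras with the WLP, which are called Weak Lefschetz sequences.

With four generators the WLP can fail, as H.~Brenner and A.~Kaid \cite{BK} showed for $(x^3,y^3,z^3,xyz)$. It holds for general forms by a theorem of D.~Anick (see \cite{An} and \cite{MM}), but this accounts for only one Hilbert function for each choice of the four degrees. In characteristic zero it also holds when the syzygy bundle is not semistable, and when the sum of the degrees is not a multiple of $3$ (see \cite{BK} and \cite{MMN1}). These results depend on the Grauert--M\"ulich theorem. For ideals generated by powers of four general linear forms, the square of a general linear form has maximal rank too \cite{MMN2}. For an arbitrary almost complete intersection of codimension $3$, A.~Ragusa and G.~Zappal\`a \cite{RZ1} proved that the Hilbert function is a Weak Lefschetz sequence. Thus it is the Hilbert function of some algebra with the WLP, but one has no control on the number of generators of the ideal of that algebra.

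Here we show that this algebra can be taken to be an almost complete intersection, with the same graded Betti numbers as the given one, and to be a deformation of it (Theorem \ref{MT}). So every Betti table of an Artinian almost complete intersection of codimension $3$ is attained by an algebra with the WLP. The corresponding fact for Gorenstein algebras of codimension $3$ is in \cite{RZ3}. Our proof works in every characteristic and gives maximal rank for the square of the linear form as well. It also yields a closed formula for the increasing part of the Hilbert function, which contains the theorem of \cite{RZ1} (Corollary \ref{formula}). One would like to have the Strong Lefschetz Property in place of the WLP, but this is impossible: $1$ and $2$ are exactly the exponents for which the theorem is true (Proposition \ref{cube}).

In Section 1 we present an almost complete intersection by an alternating matrix and three vectors, and we put these data in a normal form. In Section 2 we introduce a linear space of deformations, prove the main theorem and show that it is sharp. The proof uses a claim on the existence of certain special members of this space, which is established in Section 3.

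\section{Notation and preliminaries}

Let $K$ be an infinite field, $R=K[x,y,z]$ and $\mm=(x,y,z)$. All ideals are homogeneous, and points of $\pp^2$ are taken over the algebraic closure of $K$. An {\em almost complete intersection} is an ideal $I$ with four minimal generators such that $R/I$ is Artinian. We write $H_I$ for the Hilbert function of $R/I$, $\Delta H_I$ for its first difference, and $a^+=\max\{a,0\}$. A Hilbert function $H$ is a {\em Weak Lefschetz sequence} if it is first strictly increasing and then non-increasing, and $(\Delta H)^+$ is an $O$-sequence. A syzygy $(h_i)$ of forms $f_i$ has {\em degree} $j$ if all the products $h_if_i$ lie in $R_j$.

\begin{dfn}
Let $L$ be either $\zz$ or $\frac12+\zz$, let $n>0$ be even, and let $a_1,\ldots,a_n,w_1,w_2,w_3\in L$. A {\em pair} $(A,B)$ with these weights consists of an alternating $n\times n$ matrix $A$ and an $n\times3$ matrix $B$ such that
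$$A_{ij}\in R_{a_i+a_j},\qquad B_{ik}\in R_{a_i+w_k}.$$
We call $a_i$ the {\em weight} of the index $i$, and of the corresponding row and column. For $t\in L$ we let $N_t$ be the number of indices of weight $t$.
\end{dfn}

Let $b_1,b_2,b_3$ be the columns of $B$. Let $A^\#$ be the alternating matrix of signed $(n-2)$-pfaffians of $A$, so that $AA^\#=A^\#A=\Pf(A)\,\mathrm{Id}$. We put $\langle u,u'\rangle=u^TA^\#u'$ and
$$f_0=\Pf A,\qquad f_1=\langle b_2,b_3\rangle,\qquad f_2=\langle b_3,b_1\rangle,\qquad f_3=\langle b_1,b_2\rangle.$$
These are forms of degrees
\begin{equation}\label{degrees}
d_0=a_1+\cdots+a_n,\qquad d_k=d_0+w_1+w_2+w_3-w_k\quad(k=1,2,3).
\end{equation}
We set
$$I(A,B)=(f_0,f_1,f_2,f_3),\qquad M(A,B)=\coker(A\,|\,B),$$
and $\vartheta=2d_0+w_1+w_2+w_3$.

The description of almost complete intersections of codimension $3$ by pfaffians is due to L.~Avramov \cite{Av} and A.~Brown \cite{Br}, building on \cite{BE}; see also \cite{RZ2} and \cite{CVW}. We include proofs of the graded version that we need, in which constant entries are allowed.

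\begin{prp}\label{resol}
Suppose that $d_0,\ldots,d_3>0$ and that $M(A,B)$ has finite length. Then $R/I(A,B)$ is Artinian and has a graded free resolution
$$0\to\bigoplus_{i=1}^nR(-\vartheta-a_i)\to\bigoplus_{i=1}^nR(a_i-\vartheta)\oplus\bigoplus_{k=1}^3R(w_k-\vartheta)\to\bigoplus_{i=0}^3R(-d_i)\to R$$
whose leftmost map is $(A\,|-B)^T$. Moreover $I(A,B)=\Ann M(A,B)$.
\end{prp}
\begin{proof}
We construct the complex for generic matrices $A$, $B$ and then specialize. Modulo the irreducible polynomial $f_0$ the matrix $A^\#$ has rank $2$, so the pfaffian of the Gram matrix of any four vectors is a multiple of $f_0$. If $u_1,\ldots,u_n$ is the standard basis, we can therefore write $\sum_k\langle u_i,b_k\rangle f_k=\lambda_if_0$. This gives the syzygies
$$\sigma_i=(-\lambda_i,\langle u_i,b_1\rangle,\langle u_i,b_2\rangle,\langle u_i,b_3\rangle).$$
Let $\kappa_1=(-f_1,f_0,0,0)$, $\kappa_2=(-f_2,0,f_0,0)$, $\kappa_3=(-f_3,0,0,f_0)$. The last three coordinates of the syzygy $\sum_iA_{ji}\sigma_i-\sum_kB_{jk}\kappa_k$ vanish, because $AA^\#B=f_0B$. Hence this syzygy is zero. After specializing, $\sigma_i$ has degree $\vartheta-a_i$ and $\kappa_k$ has degree $\vartheta-w_k$, so we have a complex of the stated shape.

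Evaluate it at a point of $\pp^2$, where $(A\,|\,B)$ has rank $n$ by hypothesis. If $f_0\ne0$ there, the $\kappa_k$ are independent. If $f_0=0$, the corank of $A$ is positive, even and at most $3$, so it is $2$. Then $\langle\ ,\ \rangle$ induces a nondegenerate form on the plane $\coker A$, which is spanned by the $b_k$. Thus some $f_k$ is nonzero, $\kappa_k$ is a nonzero multiple of $(1,0,0,0)$, and $A^\#B$ has rank $2$. In both cases the three maps have ranks $n,3,1$. So $R/I(A,B)$ is Artinian, and the complex is a resolution by the Buchsbaum--Eisenbud exactness criterion. Dualizing, we see that $M(A,B)$ is the canonical module $\Ext^3_R(R/I(A,B),R)$, whose annihilator is $I(A,B)$.
\end{proof}

\begin{dfn}
An index $i$ is {\em marked} if the $i$-th row of $(A\,|\,B)$ is nonzero modulo $\mm$. A pair is {\em normalized} if
\begin{itemize}
\item[1)] $M(A,B)$ has finite length and $w_1\ge w_2\ge|w_3|$;
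\item[2)] $N_t=N_{1-t}$ for every $t\in L$;
\item[3)] the marked rows of $(A\,|\,B)$ are linearly independent modulo $\mm$.
\end{itemize}
\end{dfn}

By 1) we have $d_0\le d_1\le d_2\le d_3$. By 2), and since $n$ is even, the indices can be grouped in couples with weights $t,1-t$. Hence $n=2d_0$. We will obtain condition 2) by enlarging the matrix, much as in the linearization of a matrix polynomial. A {\em trivial block} is a direct summand $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of $A$, on two indices of weights $t,-t$. Adding or deleting such a block, together with the two corresponding rows of $B$, changes neither $M(A,B)$ nor the $d_i$.

\begin{prp}\label{normal}
Every almost complete intersection $I$ is equal to $I(A,B)$ for some normalized pair $(A,B)$.
\end{prp}
\begin{proof}
Let $h_0,\ldots,h_3$ be generators of $I$, of degrees $d_0\le\cdots\le d_3$. After adding general multiples of $h_0$ to the others, $\mathfrak c=(h_1,h_2,h_3)$ is a complete intersection. Put $J=\mathfrak c:h_0$ and $\theta=d_1+d_2+d_3-d_0$. Then $R/J$ is Gorenstein of socle degree $\theta-3$, and $J/\mathfrak c$ is the canonical module of $R/I$ up to a shift. Let $\delta_i$ be the degrees of the minimal generators of $J$, and let $a_i=\theta/2-\delta_i$. By the structure theorem of \cite{BE}, $J$ is presented by an alternating matrix $A_0$ of odd size with entries of degrees $a_i+a_j$, and $\sum a_i=\theta/2$. Expressing $h_1,h_2,h_3$ in the generators of $J$ we get $J/\mathfrak c=\coker(A_0\,|\,B_0)$. Set
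$$A=\begin{pmatrix}A_0&B_0\\-B_0^T&0\end{pmatrix},\qquad B=\begin{pmatrix}0\\ \mathrm{Id}_3\end{pmatrix},\qquad w_k=\theta/2-d_k,$$
and give the last three indices the weights $-w_1,-w_2,-w_3$. This is a pair with $M(A,B)\cong J/\mathfrak c$, and (\ref{degrees}) returns the given $d_i$. Since $w_2+w_3=d_1-d_0\ge0$, condition 1) holds. By Proposition \ref{resol} we have $I(A,B)=I$, and this remains true under any operation that preserves $M(A,B)$ and the $d_i$.

If $A$ has a nonzero constant entry, a homogeneous change of basis $(A,B)\mapsto(QAQ^T,QB)$ splits off a trivial block, which we delete. So we may assume that the entries of $A$ lie in $\mm$. For $t\in L$, $t\ge0$, put
$$r(t)=\#\{i\mid a_i>t\}-\#\{i\mid a_i\le-t\}.$$
The rows of $A$ of weight $\le-t$ vanish outside the columns of weight $>t$. Also $\det A=f_0^2\ne0$, because $I$ needs four generators. Hence $r(t)\ge0$. We add $r(t)$ trivial blocks of weights $t,-t$ for each $t>0$. If $L=\zz$ then $r(0)$ is even, and we also add $r(0)/2$ trivial blocks of weights $0,0$. For $t\ge1$ this increases $N_t$ by $r(t)$ and $N_{1-t}$ by $r(t-1)$. Before the addition we had $N_t-N_{1-t}=r(t-1)-r(t)$, so now 2) holds.

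Finally, the nonzero constants of each column of $(A\,|\,B)$ lie in rows of a single weight. After a constant change of basis within each weight, the column space of $(A\,|\,B)$ modulo $\mm$ is therefore a coordinate subspace of $K^n$. This is condition 3).
\end{proof}

\section{Main result}

Fix an almost complete intersection $I$ and a normalized pair $(A^0,B^0)$ with $I=I(A^0,B^0)$. From now on the weights and the marked indices are those of this pair. Let $v$ be the least degree of a nonzero syzygy of the minimal generators of $I$, and let
$$\mu=\max\{w_1,a_1,\ldots,a_n\}.$$
In the resolution of Proposition \ref{resol} the module of rank $n+3$ starts in degree $\vartheta-\mu$. The leftmost module starts in a larger degree, since every $a_i$ is at least $1-\mu$. Therefore $v=\vartheta-\mu$, that is,
\begin{equation}\label{vmu}
v-d_k=d_0-(\mu-w_k)\qquad(k=1,2,3).
\end{equation}

Let $V$ be the vector space of all pairs $(A,B)$ with our weights such that the unmarked rows of $(A\,|\,B)$ have entries in $\mm$. Let $V^\circ\subseteq V$ be the open set where $M(A,B)$ has finite length and the marked rows are independent modulo $\mm$. It contains $(A^0,B^0)$.

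\begin{lem}\label{betti}
If $(A,B)\in V^\circ$ then $I(A,B)$ is an almost complete intersection with the same graded Betti numbers as $I$.
\end{lem}
\begin{proof}
By Proposition \ref{resol}, the algebras $R/I(A,B)$ and $R/I$ have the same Hilbert function. They also have the same graded $\Tor_3^R(-,K)$, which has a basis indexed by the unmarked rows. Now $R/I$ is not Gorenstein, as $I$ has an even number of minimal generators \cite{BE}. Hence $I(A,B)$ is not a complete intersection, and $f_0,\ldots,f_3$ generate it minimally. So the graded $\Tor_1$ agree, and the Hilbert function determines $\Tor_2$.
\end{proof}

We will reduce the theorem to an interpolation problem on the line $z=0$ and on the double line $z^2=0$.

\begin{ntn}
Let $e\in\{1,2\}$. We put $S=R/(z^e)$, $\Lambda=K[z]/(z^e)$ and $\nu_e(j)=\dim_KS_j$. Thus $\nu_e(j)=ej+1$ for $j\ge0$, and $\nu_e(j)=0$ for $j<0$. For $p\in K$ we put $\ell_p=x-py$, and for a form $h$ we let $h(p)$ be the class of $h(p,1,z)$ in $\Lambda$. The standard basis of $\Lambda^3$, or of $R^3$, is $\eps_1,\eps_2,\eps_3$.

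Given a finite set $P\subset K$ and pairwise disjoint subsets $\Gamma_1,\Gamma_2,\Gamma_3\subseteq P$, we consider the $K$-vector space
$$\cF=\{F=(F_1,F_2,F_3):P\to\Lambda^3\mid F_k=0\text{ on }\Gamma_k\text{ for }k=1,2,3\}.$$
Given also integers $n_1,n_2,n_3\ge0$, each $F\in\cF$ defines a $K$-linear map
$$\Psi_F:\bigoplus_{k=1}^3S_{n_k-1}\to\Lambda^P,\qquad(h_1,h_2,h_3)\mapsto\Big(\sum_kh_k(p)F_k(p)\Big)_{p\in P}.$$
\end{ntn}

When $e=2$ an element of $S_j$ is $h'+zh''$, where $h'$ and $h''$ are binary forms of degrees $j$ and $j-1$. So, for both values of $e$,
\begin{equation}\label{vand}
\begin{gathered}
\text{the evaluation $S_j\to\Lambda^c$ at $c$ distinct elements of $K$ is}\\
\text{injective if $c\ge j+1$, and surjective if $c\le j+2-e$.}
\end{gathered}
\end{equation}

\begin{lem}\label{interp}
Suppose that $n_k\le|P\setminus\Gamma_k|$ for every $k$ with $\Gamma_k\ne\emptyset$. Then $\Psi_F$ has maximal rank for some $F\in\cF$.
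\end{lem}
\begin{proof}
Put $d=|P|$, $\bar n=n_1+n_2+n_3$ and $\gamma=\#\{k\mid n_k>0\}$. Let $0\le c_k\le n_k$ be integers with $c_1+c_2+c_3\le d$. Then $c_k\le|P\setminus\Gamma_k|$ for all $k$, and any two of the sets $P\setminus\Gamma_k$ cover $P$. By Hall's marriage theorem there are disjoint sets $P_k\subseteq P\setminus\Gamma_k$ with $|P_k|=c_k$. Put $F=\eps_k$ on $P_k$ and $F=0$ elsewhere. Then $F\in\cF$ and, apart from zero rows, $\Psi_F$ is the direct sum of the evaluations $S_{n_k-1}\to\Lambda^{P_k}$.

If $\bar n\le d$ we take $c_k=n_k$, and $\Psi_F$ is injective by (\ref{vand}). If $\bar n\ge d+(e-1)\gamma$ we take $c_k\le(n_k+1-e)^+$ with sum $d$, and $\Psi_F$ is surjective.

There remains the case $e=2$, $d<\bar n<d+\gamma$. Among the $k$ with $n_k>0$ choose $\bar n-d$ and call them {\em short}; call the others {\em full}. Both kinds occur. Put $c_k=n_k-1$ if $k$ is short and $c_k=n_k$ otherwise, so that the $P_k$ cover $P$. A short summand of $\Psi_F$ is surjective, with kernel spanned by $\prod_{q\in P_k}\ell_q$. A full summand is injective, with cokernel of dimension $1$. As $\gamma\le3$, the kernel or the cokernel of $\Psi_F$ has dimension $1$. So it suffices to raise the rank by one.

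There are a short $k$, a full $l$ and an element $p\in P_l\setminus\Gamma_k$. Indeed, if two indices are short, any $p\in P_l$ will do for one of them, since the $\Gamma_k$ are disjoint. If only $k$ is short, the sets $P_l$ with $l$ full cover $P\setminus P_k$, and this set is nonempty and has $d-n_k+1>|\Gamma_k|$ elements.

Now change $F(p)$ to $\eps_l+z\eps_k$. The new $F$ is still in $\cF$. Let $(h_1,h_2,h_3)$ be in the new kernel, and write $h_l=h'+zh''$. Then $h'$ vanishes on $P_l$ and $h''$ vanishes on $P_l\setminus\{p\}$, so $h_l=0$. The condition at $p$ becomes $zh_k(p)=0$. Since $h_k$ is a scalar multiple of $\prod_{q\in P_k}\ell_q$, we get $h_k=0$. The third summand has not changed, so the dimension of the kernel has dropped by one.
\end{proof}

The next statement says that $V$ contains enough pairs for Lemma \ref{interp} to be applied. These pairs need not lie in $V^\circ$.

\begin{clm}
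Let $e\in\{1,2\}$. There are a set $P\subset K$ with $d_0$ elements and pairwise disjoint subsets $\Gamma_1,\Gamma_2,\Gamma_3\subseteq P$ such that:
\begin{itemize}
\item[a)] $|P\setminus\Gamma_k|\ge v-d_k$ for $k=1,2,3$, with equality for $k=1$;
\item[b)] if $F\in\cF$ and $F_1(p)$ is a unit for every $p\in P\setminus(\Gamma_1\cup\Gamma_2\cup\Gamma_3)$, then some pair in $V$ has
$$f_0=\pm\prod_{p\in P}\ell_p,\qquad f_k(p)=F_k(p)\quad(p\in P,\ k=1,2,3).$$
\end{itemize}
\end{clm}

We will prove the claim in Section 3. Assuming it, we obtain the main theorem.

\begin{thm}\label{MT}
Let $K$ be an infinite field and let $I\subset R=K[x,y,z]$ be an almost complete intersection. Let $d_0,\ldots,d_3$ be the degrees of its minimal generators and let $v$ be the least degree of their syzygies. There are forms $f_0(\tau),\ldots,f_3(\tau)$, whose coefficients are polynomials in a parameter $\tau$, such that the ideals $I_\tau=(f_0(\tau),\ldots,f_3(\tau))$ satisfy $I_0=I$ and, for all but finitely many $\tau\in K$,
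\begin{itemize}
\item[1)] $I_\tau$ is an almost complete intersection with the same graded Betti numbers as $I$;
\item[2)] multiplication by $z$ and multiplication by $z^2$ have maximal rank on $R/I_\tau$ in every degree; in particular $R/I_\tau$ has the WLP;
\item[3)] for $e=1,2$ and every $j$,
$$H_{I_\tau+(z^e)}(j)=\Big(\nu_e(j)-\sum_{i=0}^3\nu_e(j-d_i)+\nu_e(j-v)\Big)^+.$$
\end{itemize}
\end{thm}
\begin{proof}
Fix $e\in\{1,2\}$ and $j\ge d_0$, and write $\nu=\nu_e$. Take $P$ and the $\Gamma_k$ from the claim, and put $n_k=(j-d_k+1)^+$. We first show that some $F\in\cF$ satisfies
\begin{equation}\label{rkpsi}
\rk\Psi_F\ge\min\Big\{ed_0,\ \sum_{k=1}^3\nu(j-d_k)-\nu(j-v)\Big\}.
\end{equation}
If $j<v$ then $n_k\le(v-d_k)^+\le|P\setminus\Gamma_k|$, and Lemma \ref{interp} applies. If $j\ge v$, put $F=\eps_1$ on the $v-d_1$ elements of $P\setminus\Gamma_1$. On $\Gamma_1$ put $F_1=0$, and choose $F_2,F_3$ by Lemma \ref{interp}, applied to the set $\Gamma_1$, three empty subsets and the integers $0,n_2,n_3$. Then $\Psi_F$ is a direct sum of two maps, and by (\ref{vand})
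$$\rk\Psi_F=e(v-d_1)+\min\{e|\Gamma_1|,\ \nu(j-d_2)+\nu(j-d_3)\}.$$
This gives (\ref{rkpsi}), because $e(v-d_1)=\nu(j-d_1)-\nu(j-v)$.

Inequality (\ref{rkpsi}) holds on a nonempty open subset of $\cF$, so it holds for some $F$ as in part b) of the claim. Take the pair given by the claim, and consider
$$\Phi_j:\bigoplus_{i=0}^3S_{j-d_i}\to S_j,\qquad(h_i)\mapsto\sum h_if_i.$$
The evaluation $S_j\to\Lambda^P$ maps the image of $\Phi_j$ onto the image of $\Psi_F$. It kills the subspace $f_0S_{j-d_0}$, of dimension $\nu(j-d_0)=\nu(j)-ed_0$. Hence
\begin{equation}\label{rkphi}
\rk\Phi_j\ge\min\Big\{\nu(j),\ \sum_{i=0}^3\nu(j-d_i)-\nu(j-v)\Big\}.
\end{equation}
So, for each $e$ and $j$, inequality (\ref{rkphi}) holds on a nonempty open subset of $V$; for $j<d_0$ it is trivial. If $j$ exceeds the socle degree of $R/I$, it holds on all of $V^\circ$. Therefore it holds for $e=1,2$ and for all $j$ on a nonempty open set $U\subseteq V^\circ$. Since $K$ is infinite we can choose $(A^1,B^1)\in U$ defined over $K$. Let $f_i(\tau)$ be the forms attached to the pair $(1-\tau)(A^0,B^0)+\tau(A^1,B^1)$. For all but finitely many $\tau$ this pair lies in $U$. Fix such a $\tau$. Lemma \ref{betti} gives 1).

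Let $\sigma$ be a nonzero syzygy of degree $v$ of the $f_i(\tau)$. By the minimality of $v$, some coordinate of $\sigma$ is not divisible by $z$, and so it is a nonzerodivisor on $S$. Thus $\ker\Phi_j$ contains the subspace $S_{j-v}\sigma$, of dimension $\nu(j-v)$. It follows that (\ref{rkphi}) is an equality, which is 3).

If $\Phi_j$ is surjective, so is $z^e:(R/I_\tau)_{j-e}\to(R/I_\tau)_j$. Otherwise (\ref{rkphi}) gives $\ker\Phi_j=S_{j-v}\sigma$. In this case suppose that $z^eh=\sum h_if_i(\tau)$ in degree $j$. Then $(h_i)=g\sigma+z^e(h_i')$ for some forms $g$ and $h_i'$, whence $h=\sum h_i'f_i(\tau)\in I_\tau$. So multiplication by $z^e$ is injective in this degree, and 2) is proved.
\end{proof}

\begin{cor}\label{formula}
For every almost complete intersection $I$ and every $j$,
$$(\Delta H_I)^+(j)=\Big((j+1)^+-\sum_{i=0}^3(j+1-d_i)^++(j+1-v)^+\Big)^+.$$
So the increasing part of $H_I$ depends only on $d_0,\ldots,d_3$ and $v$. Moreover $H_I$ is a Weak Lefschetz sequence, as was proved in \cite{RZ1}.
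\end{cor}
\begin{proof}
By 1) and 2) of the theorem, $(\Delta H_I)^+$ is the Hilbert function of $R/(I_\tau+(z))$. Hence it is an $O$-sequence, and once it vanishes in a positive degree it stays zero. The formula is 3) for $e=1$.
\end{proof}

We now show that no exponent $e\ge3$ can be added to Theorem \ref{MT}. The monomial algebra below is a tensor product of the kind whose Strong Lefschetz Property was studied by M.~Lindsey \cite{Li}. Our point is that, among almost complete intersections, its Hilbert function forces the failure.

\begin{prp}\label{cube}
Let $N\ge6$ and let $H=(1,3,4,4,3,\ldots,3,2,1)$ be the Hilbert function of $R/(x^2,xy,y^N,z^3)$, so that $H(N)=2$. Let $I$ be any almost complete intersection with $H_I=H$, and let $3\le e\le N-2$. Then no form of degree $e$ induces a map $(R/I)_1\to(R/I)_{e+1}$ of maximal rank.
\end{prp}
\begin{proof}
Let $I'$ be generated by the elements of $I$ of degree at most $4$. Since $H(4)=H(5)=3$ is the maximal growth allowed by Macaulay's bound, Gotzmann's persistence theorem \cite{Go} gives $H_{I'}(j)=3$ for all $j\ge4$. So the saturation $J$ of $I'$ defines a scheme of length $3$, and $H_J(j)=3$ for $j\ge2$. Hence $I'_j=J_j$ for $j\ge4$, and $I_j=J_j$ for $4\le j\le N-1$.

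The two quadrics of $I$ span at most $11$ dimensions in degree $4$, whereas $\dim I_4=12$. So $I'$ contains at least three of the four minimal generators of $I$, and $I=I'+(f)$ with $\deg f=N$. As $R/I$ is Artinian, $f$ is a nonzerodivisor on $R/J$. Therefore
$$1=H(N+1)=H_J(N+1)-H_J(1),$$
and $H_J(1)=2$. Thus $J$ contains a nonzero linear form $h$. We have $h\notin I$ and $hR_e\subseteq J_{e+1}=I_{e+1}$, while $H(1)=H(e+1)=3$.
\end{proof}

The number of generators cannot be increased either. The algebra $R/(x^2,xy,xz,y^4,z^4)$ has Hilbert function $(1,3,3,4,3,2,1)$, which is not a Weak Lefschetz sequence. It does not help to require the five generators to have the same degree.

\begin{exm}
The cokernel $\cG$ of a general map $\cO_{\pp^2}(-9)^4\to\cO_{\pp^2}(-8)^6$ is a vector bundle of rank $2$ with $c_1=-12$. So $\cG^\vee(-4)\cong\cG(8)$ is globally generated, and three general sections generate it outside a finite set. Their $2\times2$ minors are quartics $q_1,q_2,q_3$ with finitely many common zeros and with syzygy bundle $\cG$. Thus $R/(q_1,q_2,q_3)$ has the resolution
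$$0\to R(-9)^4\to R(-8)^6\to R(-4)^3\to R$$
and Hilbert function $H'=(1,3,6,10,12,12,10,6,6,\ldots)$. Take general forms $f,g,h$ of degrees $11,15,15$ and put $J=(fq_1,fq_2,fq_3,g,h)$. This is an Artinian ideal generated in degree $15$, and $J:f=(q_1,q_2,q_3,g,h)$. Hence $H_J(j)=H_{(f,g,h)}(j)+H'(j-11)$ for $j\le25$. In degrees $17,18,19$ we find $141,140,141$, so $H_J$ is not unimodal.
\end{exm}

\section{Proof of the claim}

We return to the normalized pair $(A^0,B^0)$ of Section 2. For $t\in L$ let $m_t$ be the number of marked indices of weight $t$. A pair in $V$ can have nonzero constants only in the marked rows, so we first show that there are enough of these.

\begin{lem}\label{marks}
For every $t\in L$ the following hold:
\begin{itemize}
\item[1)] $m_t\ge m_{-t}-\#\{k\mid w_k=t\}$;
\item[2)] $m_{-t}\ge\min\big\{N_{-t},\ 2-\#\{k\mid w_k>t\}\big\}$;
\item[3)] if $0<t\le-w_3$ and $0<a_i\le t$ for some $i$, then $m_t\ge1$.
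\end{itemize}
\end{lem}
\begin{proof}
1) The number $m_{-t}$ is the rank modulo $\mm$ of the rows of weight $-t$. Their nonzero constants lie in the columns of $A^0$ of weight $t$ and in the columns of $B^0$ with $w_k=t$. The block coming from $A^0$ is, up to sign, the transpose of a block in the rows of weight $t$, so its rank is at most $m_t$.

2) Suppose that $m_{-t}<N_{-t}$. Let $q$ be the number of indices of weight $\le-t$, which is also the number of indices of weight $>t$. Consider the rows of weight $<-t$ together with the unmarked rows of weight $-t$. These $q-m_{-t}$ rows vanish outside the $q$ columns of $A^0$ of weight $>t$ and the columns of $B^0$ with $w_k>t$. The cokernel of the resulting submatrix is a quotient of $M(A^0,B^0)$, and it is nonzero because one of the rows has all its entries in $\mm$. So the minors of order $q-m_{-t}$ generate an ideal of height $3$. By the Eagon--Northcott bound on this height, the submatrix has at least two more columns than rows. That is, $m_{-t}+\#\{k\mid w_k>t\}\ge2$.

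3) Suppose that $m_t=0$. Divide the indices in three groups, according as the weight is $>t$, lies in $[1-t,t]$, or is $\le-t$. The first and the last group have the same size. The columns of weight $\le-t$, and the column $b_3$, vanish in the rows of weight $\le t$. Hence
$$A^0=\begin{pmatrix}*&*&X\\ *&A'&0\\-X^T&0&0\end{pmatrix},\qquad b_3=\begin{pmatrix}b\\0\\0\end{pmatrix},$$
with $X$ square, possibly empty. The weights of the middle group come in couples with sum $1$, and this group is not empty, so $\Pf A'$ has positive degree. We have $f_0=\pm\det X\cdot\Pf A'\ne0$ and
$$(A^0)^\#b_3=f_0\,(A^0)^{-1}b_3=\pm\Pf A'\cdot\begin{pmatrix}0\\0\\ \adj(X)\,b\end{pmatrix}.$$
So $\Pf A'$ divides $f_0,f_1,f_2$, and $I\subseteq(\Pf A',f_3)$. This is impossible, since $R/I$ is Artinian.
\end{proof}

\begin{dfn}
Let $k\in\{1,2,3\}$. A {\em $k$-chain of length $s\ge0$} is a sequence of $2s$ distinct indices, of weights
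$$-w_k,\ \ w_k+1,\ \ -(w_k+1),\ \ w_k+2,\ \ \ldots,\ \ -(w_k+s-1),\ \ w_k+s,$$
all of which are marked, except possibly the last.
\end{dfn}

\begin{prp}\label{chains}
There are pairwise disjoint $k$-chains, $k=1,2,3$, of lengths
$$s_1=\mu-w_1,\qquad s_2\le\mu-w_2,\qquad s_3\le\mu-w_3,$$
such that the indices outside the chains can be grouped in couples $(i,i')$ with $a_i+a_{i'}=1$ and
$$a_i+w_k+s_k>0\ \text{ for }k=1,2,3,\qquad a_{i'}+w_k+s_k>0\ \text{ for }k=1,2.$$
\end{prp}
\begin{proof}
We begin with the $3$-chain. Let $c$ be the least positive number among the $a_i$, and put $s_3=(1-w_3-c)^+$. Since $1-c\le c\le\mu$ and $w_3\le\mu$, we have $s_3\le\mu-w_3$. Suppose that $s_3>0$, that is, $c\le-w_3$. We need a marked index of weight $t$ for $c\le t\le-w_3$, and Lemma \ref{marks}, item 3, provides it. We need a marked index of weight $-t$ for $c\le t<-w_3$. Here $w_3<-t<0\le w_2$, so item 1 gives $m_{-t}\ge m_t\ge1$. Finally we need one more index, of weight $1-c$. It exists because $N_{1-c}=N_c>0$, and this number is even if $c=\frac12$. All the weights of this chain lie in $[1+w_3,-w_3]\subseteq[1-w_2,w_2]$. The weights of a $1$-chain or a $2$-chain lie outside the latter interval, so there will be no overlap.

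Put $\mu_1=\mu$. Let $\mu_2$ be the largest $t>w_2$ such that either $N_t\ge2$, or $N_t\ge1$ and $t\le w_1$. If there is no such $t$, put $\mu_2=w_2$. Then $\mu_2\le\mu_1$. For $k=1,2$ set $s_k=\mu_k-w_k$, and for $t>w_2$ set
$$p_t=\#\{k\le2\mid w_k<t\le\mu_k\},\qquad q_t=\#\{k\le2\mid w_k<t<\mu_k\}.$$
A $1$-chain and a $2$-chain, disjoint and of lengths $s_1$ and $s_2$, exist as soon as
\begin{equation}\label{need}
m_t\ge q_t,\qquad N_t\ge p_t,\qquad m_{1-t}\ge p_t\qquad\text{for all }t>w_2.
\end{equation}
We prove (\ref{need}) by descending induction on $t$. It is trivial for $t>\mu$. Let $w_2<t\le\mu$, and assume it for $t+1$.

If $t=\mu$ then $q_t=0$. If $t<\mu$, Lemma \ref{marks}, item 1, gives
$$m_t\ge m_{-t}-\#\{k\mid w_k=t\}\ge p_{t+1}-\#\{k\mid w_k=t\}=q_t,$$
where we use that $w_k=t$ is possible only for $k=1$. This is the first inequality. If $t\notin\{\mu_1,\mu_2\}$ then $p_t=q_t$, and the second follows. If $t=\mu_2$ it holds by the definition of $\mu_2$. If $t=\mu_1>\mu_2$ then $p_t\le1$, and $p_t=1$ only if $\mu>w_1$, in which case $\mu$ is one of the $a_i$. So the second inequality always holds. The third follows from Lemma \ref{marks}, item 2, applied to $t-1$, because $N_{1-t}=N_t\ge p_t$ and $2-\#\{k\mid w_k\ge t\}\ge p_t$.

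Each chain is a union of couples with weights $t,1-t$. So the remaining indices can also be grouped in couples $(i,i')$ with $a_i+a_{i'}=1$ and $a_i\ge a_{i'}$. Then $a_i\ge c$, whence $a_i+w_3+s_3\ge1$. An index of weight $t>\mu_2$ has $t>w_1$ and is the only one of its weight, so it belongs to the $1$-chain. Therefore $a_i\le\mu_2\le\mu_1$. For $k=1,2$ this gives $a_i+\mu_k\ge a_{i'}+\mu_k\ge1$, as required.
\end{proof}

\begin{proof}[Proof of the claim]
Take chains and couples as in Proposition \ref{chains}. Since $n=2d_0$, there are $d_0-s_1-s_2-s_3$ couples. Choose a set $P\subset K$ with $d_0$ elements and a partition $P=\Gamma_0\cup\Gamma_1\cup\Gamma_2\cup\Gamma_3$ with $|\Gamma_k|=s_k$ for $k=1,2,3$. Part a) follows from (\ref{vmu}). We label the couples as $(i_p,i'_p)$, $p\in\Gamma_0$, and put $g_k=\prod_{p\in\Gamma_k}\ell_p$ for $k=1,2,3$.

We define a pair $(A,B)$ by the following rules. Entries which are neither listed nor forced by $A^T=-A$ are zero.
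\begin{itemize}
\item[1)] If $s_k>0$, let $\alpha_k$ and $\omega_k$ be the first and the last index of the $k$-chain. Its other indices, taken two at a time, have opposite weights, and on them we place trivial blocks. We set $A_{\alpha_k\omega_k}=g_k$. Row $\alpha_k$ of $B$ is $\eps_k$. Row $\omega_k$ of $B$ is $\beta_k=(\beta_{k1},\beta_{k2},\beta_{k3})$, where $\beta_{kk}=0$ and, for $l\ne k$, $\beta_{kl}$ is a form of degree $s_k+w_k+w_l\ge s_k$, to be chosen.
\item[2)] For $p\in\Gamma_0$ we set $A_{i_pi'_p}=\ell_p$.
\item[3)] Let $i$ be an index outside the chains and let $k\in\{1,2,3\}$. If $a_i+w_k+s_k>0$, let $c_{i,k}$ be a form of this degree, to be chosen; otherwise let $c_{i,k}=0$. We set $B_{ik}=c_{i,k}$ if $s_k=0$, and $A_{i\omega_k}=-c_{i,k}$ if $s_k>0$.
\end{itemize}
All the entries have the right degrees. Nonzero constants occur only in the trivial blocks and in the rows $\alpha_k$, and all these rows are marked. So $(A,B)\in V$.

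To compute the $f_i$ we work over the fraction field of $R$. For each $i$ outside the chains and each $k$ with $s_k>0$, add $c_{i,k}/g_k$ times row $\alpha_k$ of $(A\,|\,B)$ to row $i$, and perform the same operation on the columns of $A$. This changes neither $\Pf A$ nor $B^TA^{-1}B$. The matrix $A$ becomes a direct sum of $2\times2$ blocks, with upper entries $1$, $g_k$ and $\ell_p$, and row $i$ of $B$ becomes
$$\rho_i=(c_{i,1}/g_1,\ c_{i,2}/g_2,\ c_{i,3}/g_3).$$
Therefore $f_0=\pm\prod_{p\in P}\ell_p$ and, writing $\times$ for the vector product,
\begin{equation}\label{cross}
(f_1,f_2,f_3)=-\sum_{q\in\Gamma_0}\frac{f_0}{\ell_q}\,\rho_{i_q}\times\rho_{i'_q}-\sum_{k:\,s_k>0}\frac{f_0}{g_k}\,\eps_k\times\beta_k.
\end{equation}
Each term of the first sum is a vector of polynomials whose $k$-th coordinate is divisible by $g_k$, for $k=1,2,3$.

Let $F$ be as in part b), and let $p\in\Gamma_0$. The $g_k(p)$ are units, and every term of (\ref{cross}) vanishes at $p$ except the one with $q=p$. Hence
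$$(f_1,f_2,f_3)(p)=\eta_p\,\rho_{i_p}(p)\times\rho_{i'_p}(p),$$
where $\eta_p\in K\setminus\{0\}$ does not depend on the forms to be chosen. Since $e\le2$, a form of any given positive degree can take any value in $\Lambda$ at $p$. By the inequalities of Proposition \ref{chains} we can thus choose the $c_{i_p,k}$ and $c_{i'_p,k}$ so that
$$\rho_{i_p}(p)=\eta_p^{-1}\big(F_3(p),\,0,\,-F_1(p)\big),\qquad\rho_{i'_p}(p)=\big(-F_2(p)/F_1(p),\,1,\,0\big).$$
Then $(f_1,f_2,f_3)(p)=F(p)$ for every $p\in\Gamma_0$, whatever the $\beta_k$ are.

Now let $p\in\Gamma_k$ with $k\ge1$. The value at $p$ of the first sum in (\ref{cross}) is already fixed, and its $k$-th coordinate is $0$. The value of the second sum is a fixed nonzero scalar times $\eps_k\times\beta_k(p)$. As $\beta_k(p)$ varies, this runs through all the vectors of $\Lambda^3$ with $k$-th coordinate $0$. Since $F_k(p)=0$, a suitable value of $\beta_k(p)$ gives $(f_1,f_2,f_3)(p)=F(p)$. By (\ref{vand}) the forms $\beta_{kl}$, $l\ne k$, which have degree at least $s_k$, can take the required values at all the $s_k$ elements of $\Gamma_k$ at once. This proves part b), and completes the proof of Theorem \ref{MT}.
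\end{proof}

\begin{thebibliography}{HMNW}

\bibitem[An]{An} D.~Anick, {\em Thin algebras of embedding dimension three}, J. Algebra {\bf 100} (1986), 235--259.

\bibitem[Av]{Av} L.~L.~Avramov, {\em Poincar\'e series of almost complete intersections of embedding dimension three}, Pliska Stud. Math. Bulgar. {\bf 2} (1981), 167--172.

\bibitem[BK]{BK} H.~Brenner, A.~Kaid, {\em Syzygy bundles on $\pp^2$ and the weak Lefschetz property}, Illinois J. Math. {\bf 51} (2007), 1299--1308.

\bibitem[Br]{Br} A.~E.~Brown, {\em A structure theorem for a class of grade three perfect ideals}, J. Algebra {\bf 105} (1987), 308--327.

\bibitem[BE]{BE} D.~A.~Buchsbaum, D.~Eisenbud, {\em Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. {\bf 99} (1977), 447--485.

\bibitem[CVW]{CVW} L.~W.~Christensen, O.~Veliche, J.~Weyman, {\em Three takes on almost complete intersection ideals of grade $3$}, arXiv:2106.14764.

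\bibitem[Go]{Go} G.~Gotzmann, {\em Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. {\bf 158} (1978), 61--70.

\bibitem[HMNW]{HMNW} T.~Harima, J.~Migliore, U.~Nagel, J.~Watanabe, {\em The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra {\bf 262} (2003), 99--126.

\bibitem[Li]{Li} M.~Lindsey, {\em A class of Hilbert series and the strong Lefschetz property}, Proc. Amer. Math. Soc. {\bf 139} (2011), 79--92.

\bibitem[MM]{MM} J.~Migliore, R.~M.~Mir\'o-Roig, {\em Ideals of general forms and the ubiquity of the weak Lefschetz property}, arXiv:math/0205133.

\bibitem[MMN1]{MMN1} J.~Migliore, R.~M.~Mir\'o-Roig, U.~Nagel, {\em Monomial ideals, almost complete intersections and the weak Lefschetz property}, arXiv:0811.1023.

\bibitem[MMN2]{MMN2} J.~Migliore, R.~M.~Mir\'o-Roig, U.~Nagel, {\em On the weak Lefschetz property for powers of linear forms}, arXiv:1008.2149.

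\bibitem[RZ1]{RZ1} A.~Ragusa, G.~Zappal\`a, {\em On the Weak Lefschetz Property for Hilbert functions of almost complete intersections}, arXiv:1003.4106.

\bibitem[RZ2]{RZ2} A.~Ragusa, G.~Zappal\`a, {\em A structure theorem and the graded Betti numbers for almost complete intersections}, arXiv:1002.3026.

\bibitem[RZ3]{RZ3} A.~Ragusa, G.~Zappal\`a, {\em On the Weak-Lefschetz property for Artinian Gorenstein algebras}, arXiv:1112.1498.

\end{thebibliography}

\end{document}
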